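\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}_{\omega}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Dimension-free inequalities on step-two groups]{Dimension-free logarithmic Sobolev inequalities and gradient bounds on step-two Carnot groups}
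\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the hypoelliptic heat kernel measures on step-two Carnot groups satisfy dimension-free functional inequalities. The answer is given by one number $\kappa$, computed from the Lie bracket. The logarithmic Sobolev inequality and H.-Q.~Li's gradient bound hold with constants that depend only on $\kappa$, whatever the dimensions of the horizontal space and of the center. Conversely, the best constants tend to infinity with $\kappa$. It follows that on an infinite-dimensional Heisenberg-like group, whose center may be infinite-dimensional too, the gradient bound, the logarithmic Sobolev inequality and the Poincar\'e inequality are each equivalent to $\kappa<\infty$. The proof is an entropy argument on path space. It uses neither heat kernel estimates nor tensorization.
\end{abstract}

\maketitle

\tableofcontents

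\section{Introduction}

Gross's logarithmic Sobolev inequality \cite{Gross} for the Gaussian measure has a constant that does not depend on the dimension, and so it survives on Wiener space. For the heat kernel measure of a Riemannian manifold, a lower bound on the Ricci curvature gives the same kind of uniformity, through a pointwise bound on the gradient of the heat semigroup \cite{BGL}. This argument breaks down for hypoelliptic diffusions. Commuting the horizontal gradient with the sub-Laplacian produces vertical derivatives, which the horizontal gradient does not control pointwise.

In this paper we find a substitute for the Ricci bound on all nilpotent groups of step two, and we show that it is necessary as well as sufficient.

\begin{definition}\label{d.group}
Let $\omega:\R^n\times\R^n\to\R^m$, $m\geqslant1$, be a skew-symmetric bilinear map whose values span $\R^m$. The \emph{step-two Carnot group} $\G$ is $\R^n\times\R^m$ with the product
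\begin{equation}\label{e.law}
(x,z)(x',z')=\Bigl(x+x',\,z+z'+\tfrac12\omega(x,x')\Bigr).
\end{equation}
Let $\mathfrak J$ be the space of skew-symmetric matrices $J$ such that $\langle J\cdot,\cdot\rangle$ is a linear combination of the components of $\omega$. Choose a basis $J_1,\dots,J_m$ of $\mathfrak J$ that is orthonormal for the Hilbert--Schmidt product $\tr(J^TJ')$, and set
\begin{equation}\label{e.kappa}
\kappa=\kappa(\omega):=\sup_{|h|=1}\sum_{\ell=1}^m|J_\ell h|^2 .
\end{equation}
\end{definition}

This number does not depend on the basis. It measures how much area a single horizontal direction can generate. It is at most $1/2$ on non-isotropic Heisenberg groups and less than $1$ on H-type groups. It equals $(n-1)/2$ on the free group with $n$ generators, and half the maximal degree on the group attached to a graph. These examples are worked out in Appendix~\ref{s.app}.

Let $\nabla$ be the horizontal gradient, $P_t$ the heat semigroup and $\mu_t$ the heat kernel measure of $\G$. We study the logarithmic Sobolev inequality
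\begin{equation}\label{LSI}
\Ent_{\mu_t}(f^2)\leqslant C\,t\int|\nabla f|^2\,d\mu_t
\end{equation}
and the stronger gradient bound
\begin{equation}\label{Li}
|\nabla P_tf|\leqslant C\,P_t|\nabla f| .
\end{equation}

We first recall what is known. Driver and Melcher \cite{DM} proved the $L^p$ version of \eqref{Li}, $p>1$, on the three-dimensional Heisenberg group. H.-Q.~Li \cite{Li} proved \eqref{Li} itself there and deduced \eqref{LSI}; other proofs are in \cite{BBBC,HZ}. Precise heat kernel estimates then gave \eqref{Li} on H-type groups \cite{Eldredge,HuLi}, on non-isotropic Heisenberg groups \cite{Zhang21} and on the free step-two group with three generators \cite{MaoZhang}. Recently Baudoin and Yang \cite[Theorem E]{BY} proved \eqref{Li}, and hence \eqref{LSI}, on every Carnot group. Their proof goes through volume doubling and a Li--Yau inequality, and their constant depends on the homogeneous dimension.

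The question of how the constant depends on the group was raised by Gordina and Luo \cite{GL}. They showed that one constant in \eqref{LSI} serves for all non-isotropic Heisenberg groups, and obtained \eqref{LSI} on infinite-dimensional Heisenberg groups with a one-dimensional center. Their method is to write the group as a quotient of a product of three-dimensional ones. It was developed further in \cite{Zhang23,GL23,BGS,GL25}, and it is confined to spaces built from fixed blocks by products and projections. In another direction, the generalized curvature-dimension inequality of Baudoin and Garofalo \cite{BG} gives dimension-free \emph{reverse} inequalities, as well as logarithmic Sobolev inequalities whose right-hand side contains the vertical gradient \cite{BB,BGM}; see also \cite{BCH}. The difficulty is to remove the vertical gradient without paying for the dimension.

Our main result (Theorems~\ref{t.LSI}, \ref{t.Li} and \ref{t.lower}) is that, for a universal constant $c$, the best constants $C_{\mathrm{LS}}$ in \eqref{LSI} and $C_{\mathrm{Li}}$ in \eqref{Li} satisfy
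\[
\tfrac45\kappa\leqslant C_{\mathrm{LS}}\leqslant(2+\kappa)^{c(1+\kappa)},
\qquad
\sqrt{\tfrac85\kappa}\leqslant C_{\mathrm{Li}}\leqslant(2+\kappa)^{c(1+\kappa)}
\]
on every step-two Carnot group. Neither $n$ nor $m$ appears. Thus a family of such groups satisfies either inequality uniformly if and only if $\kappa$ is bounded on it. We can therefore pass to infinite dimensions in both layers at once. On the Heisenberg-like groups of Driver and Gordina \cite{DG}, with the center allowed to be any separable Hilbert space, \eqref{LSI} and \eqref{Li} hold exactly when $\kappa<\infty$ (Theorem~\ref{t.infinite}). We do not determine the exact growth of the constants in $\kappa$, and we do not treat higher step.

The proof of \eqref{LSI} uses F\"ollmer's drift \cite{Follmer}, as does Lehec's proof of the Gaussian inequality \cite{Lehec}. It has three steps. First, the curvature computation of \cite{BG,BB}, with suitable weights, bounds the drift by the horizontal Fisher information plus an arbitrarily small multiple of the vertical one. Second, we integrate out the Brownian path on an initial interval $[0,\tau]$. This operation commutes with $\nabla$, and after it the vertical Fisher information is bounded by the entropy. These two steps bound the relative entropy of the increments on $[\tau,2\tau]$. The third and main step shows that the initial drift can be read off from these increments, although in the meantime it rotates at an unknown speed, for which we have no dimension-free bound.

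Section~\ref{s.prelim} fixes the notation, and Section~\ref{s.follmer} contains the first step. The logarithmic Sobolev inequality is proved in Section~\ref{s.LSI} and upgraded to the gradient bound in Section~\ref{s.Li}. The lower bounds are in Section~\ref{s.lower}, and infinite-dimensional groups are treated in Section~\ref{s.infinite}.

\section{Preliminaries}\label{s.prelim}

\subsection{Step-two Carnot groups as sub-Riemannian manifolds}

A linear change of the coordinate $z$ does not affect \eqref{LSI} or \eqref{Li}. We may therefore assume that the components of $\omega$ are $\omega_\ell(x,y)=\langle J_\ell x,y\rangle$, with $J_1,\dots,J_m$ as in Definition~\ref{d.group}. We write $\|\cdot\|$ for the Hilbert--Schmidt norm and put
\[
J_w=\sum_\ell w_\ell J_\ell\quad(w\in\R^m),\qquad
\mathcal K=\sum_\ell J_\ell^TJ_\ell=-\sum_\ell J_\ell^2 .
\]
Then $\|J_w\|=|w|$, and $\mathcal K$ has operator norm $\kappa$. Testing against a unit vector gives
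\begin{equation}\label{e.CS}
\Bigl|\sum_\ell J_\ell y_\ell\Bigr|^2\leqslant\kappa\sum_\ell|y_\ell|^2,\qquad y_1,\dots,y_m\in\R^n .
\end{equation}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The left-invariant vector fields
\[
Z_\ell=\frac{\partial}{\partial z_\ell},\qquad
X_i=\frac{\partial}{\partial x_i}+\frac12\sum_\ell\langle J_\ell x,e_i\rangle Z_\ell
\]
satisfy $[X_i,X_j]=\sum_\ell\langle J_\ell e_i,e_j\rangle Z_\ell$, and the $Z_\ell$ are central. The \emph{horizontal} and \emph{vertical gradients} are $\nabla f=(X_if)_{i}$ and $Zf=(Z_\ell f)_{\ell}$. Thus $\nabla f=\partial_xf+\frac12J_{Zf}\,x$. The identity of $\G$ is denoted by $e$, and the dilations by $\delta_r(x,z)=(rx,r^2z)$.

\subsection{Sub-Laplacian and hypoelliptic heat kernel measure}

The \emph{sub-Laplacian} is $\Delta=\sum_iX_i^2$. The bracket relations give
\begin{equation}\label{e.comm}
\tfrac12\Delta\nabla f-\tfrac12\nabla\Delta f=\sum_\ell J_\ell\nabla Z_\ell f ,
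\end{equation}
where operators act on vectors componentwise.

Let $B$ be a standard Brownian motion in $\R^n$ under a probability measure $\mathbb P$. The diffusion with generator $\frac12\Delta$ started at $e$ is
\[
g_t=\Bigl(B_t,\ \frac12\int_0^t\omega(B_s,dB_s)\Bigr),
\]
and the \emph{heat kernel measure} $\mu_t$ is its law. The increment $g_s^{-1}g_t$ is a function of $(B_r-B_s)_{s\leqslant r\leqslant t}$ and has law $\mu_{t-s}$. Time reversal and the symmetry $B\mapsto-B$ show that $\mu_t$ is invariant under $(x,z)\mapsto(\pm x,\pm z)$. We use both convolutions
\[
P_tf(g)=\E f(gg_t),\qquad \widehat P_tf(g)=\E f(g_tg).
\]
They commute with each other and with $Z$, and
\[
\int P_sf\,d\mu_t=\int\widehat P_sf\,d\mu_t=\int f\,d\mu_{s+t}.
\]
Since $\widehat P_t$ is an average of left translations, it also commutes with $\nabla$. For $P_t$ we have instead
\begin{equation}\label{e.right}
\nabla P_tf(e)=\int\Bigl(\partial_xf-\tfrac12J_{Zf}\,x\Bigr)d\mu_t .
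\end{equation}

\begin{notation}
Let $\mathcal A$ be the space of smooth functions on $\G$ that are bounded together with all their iterated left-invariant derivatives, and let $\mathcal A_+=\{f\in\mathcal A:\inf f>0\}$. We write $\Ent_\mu(f)=\int f\log f\,d\mu-\int f\,d\mu\,\log\int f\,d\mu$, and
\[
\Lambda=1+\kappa,\qquad L=288\Lambda .
\]
\end{notation}

The space $\mathcal A$ is stable under translations, dilations, composition with smooth functions, and $\widehat P_t$. It is also stable under $P_t$, with bounds that are uniform for $t\leqslant1$. Indeed, right translation by $(x,z)$ changes $X_i$ by a combination of the $Z_\ell$ with coefficients linear in $x$, and $B_t$ has all moments. In particular, all stochastic integrals in Sections~\ref{s.follmer} and \ref{s.LSI} have bounded integrands.

\begin{remark}\label{r.reduce}
Left translations commute with $P_t$ and $\nabla$, and $P_1(f\circ\delta_{\sqrt t})=(P_tf)\circ\delta_{\sqrt t}$. So an inequality proved at time $1$ and at the point $e$ rescales to every time and point. We prove \eqref{LSI} and \eqref{Li} for $f\in\mathcal A\supset C_c^\infty$. By \eqref{e.right} and multiplication by cutoffs $\chi\circ\delta_{1/R}$, they extend to every smooth $f$ that grows at most polynomially together with its first derivatives.
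\end{remark}

\section{Entropy estimates along the F\"ollmer process}\label{s.follmer}

Fix $T\in(0,1]$ and $f\in\mathcal A_+$ with $\int f\,d\mu_T=1$. Put
\[
\mathbb Q=f(g_T)\,\mathbb P,\qquad\varphi_t=\log P_{T-t}f,\qquad
u_t=\nabla\varphi_t(g_t),\qquad w_t=Z\varphi_t(g_t).
\]
The density process of $\mathbb Q$ is $P_{T-t}f(g_t)$, which is the stochastic exponential of $\int\langle u,dB\rangle$. By Girsanov's theorem $\widetilde B_t=B_t-\int_0^tu_s\,ds$ is a $\mathbb Q$-Brownian motion. Define
\begin{align*}
a(t)&=\E_{\mathbb Q}|u_t|^2=\int\frac{|\nabla P_{T-t}f|^2}{P_{T-t}f}\,d\mu_t,\\
b(t)&=\E_{\mathbb Q}|w_t|^2=\int\frac{|ZP_{T-t}f|^2}{P_{T-t}f}\,d\mu_t .
\end{align*}
Taking the $\mathbb Q$-expectation of the logarithm of the density process gives F\"ollmer's identity
\begin{equation}\label{e.follmer}
\Ent_{\mu_t}(P_{T-t}f)=\frac12\int_0^ta(s)\,ds .
\end{equation}

\begin{lemma}\label{l.sde}
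Let $D_t=\sum_\ell J_\ell\nabla Z_\ell\varphi_t(g_t)$, and let $M_t$ be the matrix with entries $(M_t)_{ji}=X_iX_j\varphi_t(g_t)$. Then
\begin{equation}\label{e.sde}
du_t=(J_{w_t}u_t+D_t)\,dt+M_t\,d\widetilde B_t,\qquad
\E_{\mathbb Q}|D_t|^2\leqslant\kappa\,b'(t),
\end{equation}
and $b$ is nondecreasing. For positive $C^1$ functions $\alpha$ and $\beta$,
\begin{equation}\label{e.weights}
(\alpha a+\beta b)'\geqslant\Bigl(\alpha'-\frac{\kappa\alpha^2}{\beta}\Bigr)a+\Bigl(\beta'+\frac\alpha4\Bigr)b .
\end{equation}
\end{lemma}

\begin{proof}
Under $\mathbb Q$ the space-time generator is $\mathcal L=\partial_t+\frac12\Delta+\sum_i(X_i\varphi)X_i$. Apply $Z_\ell$ and $X_j$ to the equation $\partial_t\varphi+\frac12\Delta\varphi+\frac12|\nabla\varphi|^2=0$. This gives
\[
\mathcal LZ_\ell\varphi=0,\qquad
\mathcal LX_j\varphi=\tfrac12[\Delta,X_j]\varphi+\sum_i(X_i\varphi)[X_i,X_j]\varphi .
\]
By \eqref{e.comm} and It\^o's formula, the second identity is the equation for $u$. By the first, $w$ is a martingale and $b'=\E_{\mathbb Q}\sum_\ell|\nabla Z_\ell\varphi_t(g_t)|^2$. The bound on $D$ now follows from \eqref{e.CS}.

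We have $M-M^T=J_w$, so $\|M\|^2\geqslant|w|^2/4$. Since $\langle J_wu,u\rangle=0$,
\[
a'=\E_{\mathbb Q}\|M\|^2+2\E_{\mathbb Q}\langle u,D\rangle\geqslant\tfrac14b-2\sqrt{\kappa ab'} .
\]
Finally, $2\alpha\sqrt{\kappa ab'}\leqslant\beta b'+\kappa\alpha^2a/\beta$.
\end{proof}

Inequality \eqref{e.weights} is an integrated form of the curvature-dimension inequality of \cite{BG}. We use it with two choices of weights. The first gives the reverse logarithmic Sobolev inequality of Baudoin and Bonnefont \cite{BB}.

\begin{lemma}\label{l.reverse}
For $0\leqslant t<T$, both $(T-t)\,a(t)$ and $(T-t)^2\,b(t)$ are at most $L\Ent_{\mu_T}(f)$.
\end{lemma}

\begin{proof}
Take $\alpha=(T-t)^2$ and $\beta=(T-t)^3/12$. The right-hand side of \eqref{e.weights} becomes $-(2+12\kappa)(T-t)a$. Integrating from $t$ to $T$ and using \eqref{e.follmer}, we get
\[
(T-t)^2a(t)+\tfrac1{12}(T-t)^3b(t)\leqslant(4+24\kappa)(T-t)\Ent_{\mu_T}(f).\qedhere
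\]
\end{proof}

Take $t=0$ and drop the normalization of $f$. For $f\in\mathcal A_+$ and $s\in(0,1]$ we obtain
\begin{equation}\label{e.revLSI}
\max\bigl\{s|\nabla P_sf|^2,\ s^2|ZP_sf|^2\bigr\}\leqslant L\,P_sf\,\bigl(P_s(f\log f)-P_sf\log P_sf\bigr).
\end{equation}
Applying this to $1+\varepsilon f$ and letting $\varepsilon\to0$, we get for $f\in\mathcal A$
\begin{equation}\label{e.revP}
\max\bigl\{s|\nabla P_sf|^2,\ s^2|ZP_sf|^2\bigr\}\leqslant L\bigl(P_s(f^2)-(P_sf)^2\bigr).
\end{equation}

The second choice of weights makes the vertical term as small as we please.

\begin{lemma}\label{l.small}
For $\eta\in(0,1]$ and $t\in[0,T]$,
\[
a(t)\leqslant2\eta^{-4\kappa}a(T)+2\Lambda\eta\,b(T).
\]
\end{lemma}

\begin{proof}
Let $\sigma=1/(1+4\kappa)$ and $\rho(t)=T-t+\eta^{1/\sigma}\leqslant2$. Take $\alpha=\rho^{\sigma-1}$ and $\beta=\rho^\sigma/(4\sigma)$. Since $1-\sigma=4\kappa\sigma$, both coefficients in \eqref{e.weights} vanish. Hence $\alpha(t)a(t)\leqslant\alpha(T)a(T)+\beta(T)b(T)$. It remains to note that $\alpha(t)\geqslant1/2$, $\alpha(T)=\eta^{-4\kappa}$ and $\beta(T)\leqslant\Lambda\eta$.
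\end{proof}

\section{Logarithmic Sobolev inequalities on $\G$}\label{s.LSI}

We keep the notation of Section~\ref{s.follmer} with $T=1$, and set
\[
\sH=\Ent_{\mu_1}(f),\qquad\sI=\int\frac{|\nabla f|^2}{f}\,d\mu_1=a(1).
\]
Fix $0<\tau\leqslant1/(4\Lambda)$ and let $F=\widehat P_\tau f$. Let $\mathcal G$ be the $\sigma$-field generated by $B_t-B_\tau$, $\tau\leqslant t\leqslant2\tau$. By independence of the increments, the density of $\mathbb Q$ on $\mathcal G$ is
\[
R=\E_{\mathbb P}[f(g_1)\mid\mathcal G]=P_{1-2\tau}F(g_\tau^{-1}g_{2\tau}).
\]
We estimate the relative entropy
\[
\sH_\tau:=\E_{\mathbb P}[R\log R]=\Ent_{\mu_\tau}(P_{1-2\tau}F)
\]
from above and from below.

\subsection{Smoothing from the left}

\begin{proposition}\label{p.upper}
For every $\eta\in(0,1]$,
\[
\frac{\sH_\tau}{\tau}\leqslant\eta^{-4\kappa}\,\sI+\frac{\Lambda L\eta}{\tau^2}\,\sH .
\]
\end{proposition}

\begin{proof}
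Since $\widehat P_\tau$ commutes with $\nabla$, the Cauchy--Schwarz inequality gives $|\nabla F|^2/F\leqslant\widehat P_\tau(|\nabla f|^2/f)$. Hence
\[
\int\frac{|\nabla F|^2}{F}\,d\mu_{1-\tau}\leqslant\sI .
\]
For fixed $g$ let $f^g(y)=f(yg)$. Then $F(g)=P_\tau f^g(e)$, and $ZF(g)=ZP_\tau f^g(e)$ because $Z$ is central. By \eqref{e.revLSI},
\begin{equation}\label{e.ZF}
\tau^2\,\frac{|ZF|^2}{F}\leqslant L\bigl(\widehat P_\tau(f\log f)-F\log F\bigr).
\end{equation}
Since $\int F\,d\mu_{1-\tau}=1$, integration gives
\[
\int\frac{|ZF|^2}{F}\,d\mu_{1-\tau}\leqslant\frac{L}{\tau^2}\bigl(\sH-\Ent_{\mu_{1-\tau}}(F)\bigr)\leqslant\frac{L}{\tau^2}\,\sH .
\]
Now apply \eqref{e.follmer} with $t=\tau$, and Lemma~\ref{l.small}, to the function $F$ and the terminal time $1-\tau$.
\end{proof}

\subsection{Recovering the initial drift from later increments}

To bound $\sH_\tau$ from below we need a guess for the drift on $[\tau,2\tau]$. By \eqref{e.sde} this drift is close to $u_0$ rotated by the flow of $J_{w_t}$. The process $w$ is not $\mathcal G$-measurable, so we let the guess depend on a noisy observation of $w$ and pay for that observation in entropy. The change of measure is of the kind used for PAC-Bayesian bounds \cite{Catoni}. Buying information through Gaussian noise at a small cost in entropy is also the idea of \cite{Eldan}.

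\begin{proposition}\label{p.lower}
We have
\[
|u_0|^2\leqslant\frac{4\sH_\tau}{\tau}+52L\sqrt{\Lambda\tau}\;\sH .
\]
\end{proposition}

\begin{proof}
Enlarge the probability space by a Brownian motion $Y$ in $\R^m$ that is independent of $B$ under $\mathbb P$. Put $\varepsilon=(\Lambda\tau)^{-1/4}$, and let $k$ solve the linear equation
\[
dk_t=\varepsilon\sum_\ell J_\ell k_t\circ dY^\ell_t
=\varepsilon\sum_\ell J_\ell k_t\,dY^\ell_t-\frac{\varepsilon^2}{2}\mathcal Kk_t\,dt,\qquad k_0=u_0 .
\]
The vector $u_0$ is deterministic, so $k$ is a function of $Y$ alone. The $J_\ell$ are skew-symmetric, so $|k_t|=|u_0|$. Define
\begin{align*}
\Phi&=\exp\Bigl(\int_\tau^{2\tau}\langle k_t,dB_t\rangle-\frac\tau2|u_0|^2\Bigr),\\
\Psi&=\exp\Bigl(\frac1\varepsilon\int_0^{2\tau}\langle w_t,dY_t\rangle-\frac1{2\varepsilon^2}\int_0^{2\tau}|w_t|^2dt\Bigr).
\end{align*}
Let $\widetilde\E$ denote expectation under $\widetilde{\mathbb Q}=f(g_1)\Psi\,\mathbb P$. Since $\E_{\mathbb P}[\Psi\mid B]=1$, the law of $B$ is the same under $\widetilde{\mathbb Q}$ as under $\mathbb Q$. By Girsanov's theorem, $\widetilde B$ and $\widetilde Y_t=Y_t-\varepsilon^{-1}\int_0^tw_s\,ds$ are independent $\widetilde{\mathbb Q}$-Brownian motions on $[0,2\tau]$, in the filtration generated by $(B,Y)$.

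The variable $\Phi/R$ is measurable with respect to $\mathcal G\vee\sigma(Y)$, and the $\mathbb P$-conditional expectation of $f(g_1)$ given this $\sigma$-field is $R$. Therefore
\[
\widetilde\E\,\frac{\Phi}{R\Psi}=\E_{\mathbb P}\frac{f(g_1)\Phi}{R}=\E_{\mathbb P}\Phi=1 .
\]
By Jensen's inequality, $\widetilde\E\log\Phi\leqslant\widetilde\E\log R+\widetilde\E\log\Psi$. Written out, this reads
\begin{equation}\label{e.PAC}
\int_\tau^{2\tau}\widetilde\E\langle k_t,u_t\rangle\,dt-\frac\tau2|u_0|^2
\leqslant\sH_\tau+\frac1{2\varepsilon^2}\int_0^{2\tau}b(t)\,dt .
\end{equation}
For $t\leqslant2\tau\leqslant1/2$, Lemma~\ref{l.reverse} gives $a(t)\leqslant2L\sH$ and $b(t)\leqslant4L\sH$. The last term in \eqref{e.PAC} is thus at most $4\tau L\sqrt{\Lambda\tau}\,\sH$.

In terms of $\widetilde Y$, the equation for $k$ is
\[
dk_t=\Bigl(J_{w_t}k_t-\frac{\varepsilon^2}2\mathcal Kk_t\Bigr)dt+\varepsilon\sum_\ell J_\ell k_t\,d\widetilde Y^\ell_t .
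\]
Compare this with \eqref{e.sde}. The processes $k$ and $u$ have zero covariation, and $\langle J_wk,u\rangle+\langle k,J_wu\rangle=0$. Hence
\[
\frac d{dt}\widetilde\E\langle k_t,u_t\rangle=\widetilde\E\langle k_t,D_t\rangle-\frac{\varepsilon^2}2\widetilde\E\langle\mathcal Kk_t,u_t\rangle
\geqslant-|u_0|\Bigl(\sqrt{\kappa b'(t)}+\frac{\varepsilon^2\kappa}2\sqrt{a(t)}\Bigr).
\]
For $t\leqslant2\tau$ it follows that $\widetilde\E\langle k_t,u_t\rangle\geqslant|u_0|^2-r|u_0|\geqslant\frac34|u_0|^2-r^2$, where
\[
r=\sqrt{2\tau\kappa\,b(2\tau)}+\varepsilon^2\kappa\tau\sqrt{2L\sH}\leqslant\sqrt{18\Lambda\tau L\sH}.
\]
Substituting into \eqref{e.PAC}, we find
\[
|u_0|^2\leqslant\frac{4\sH_\tau}{\tau}+\bigl(72\Lambda\tau+16\sqrt{\Lambda\tau}\bigr)L\sH .
\]
The claim follows because $\sqrt{\Lambda\tau}\leqslant1/2$.
\end{proof}

\subsection{The logarithmic Sobolev inequality}

\begin{theorem}\label{t.LSI}
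There is a universal constant $c_0$ with the following property. Let $\G$ be any step-two Carnot group, and put $A=4\bigl(c_0(1+\kappa)^8\bigr)^{4\kappa}$. Then for all $f\in\mathcal A$ and $t>0$,
\begin{align}
\Ent_{\mu_t}(f^2)&\leqslant4At\int|\nabla f|^2d\mu_t,\label{e.LSIA}\\
|\nabla P_tf|^2&\leqslant2A\,P_t\bigl(|\nabla f|^2\bigr).\label{e.L2}
\end{align}
\end{theorem}

\begin{proof}
First let $f\in\mathcal A_+$ with $\int f\,d\mu_1=1$. Choose
\[
\tau=\frac1{\Lambda(104L)^2},\qquad\eta=\frac{\tau^2}{8\Lambda L}=\frac1{c_0\Lambda^8},\qquad c_0=8\cdot104^4\cdot288^5 .
\]
Propositions~\ref{p.upper} and \ref{p.lower} give $|u_0|^2\leqslant A\sI+\sH$, that is,
\[
\frac{|\nabla P_1f(e)|^2}{P_1f(e)}\leqslant A\int\frac{|\nabla f|^2}f\,d\mu_1+\Ent_{\mu_1}(f).
\]
This inequality is homogeneous in $f$, so it holds on all of $\mathcal A_+$. By Remark~\ref{r.reduce}, for $0<s\leqslant1$,
\[
\frac{|\nabla P_sf|^2}{P_sf}\leqslant A\,P_s\frac{|\nabla f|^2}{f}+\frac1s\bigl(P_s(f\log f)-P_sf\log P_sf\bigr).
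\]
Integrate against $\mu_{1-s}$ and use \eqref{e.follmer}:
\[
a(1-s)\leqslant A\sI+\frac1{2s}\int_{1-s}^1a(t)\,dt\leqslant A\sI+\frac12\sup_{[0,1]}a .
\]
The function $a$ is continuous on $[0,1]$, so $\sup a\leqslant2A\sI$. In particular $\sH\leqslant A\sI$ and $a(0)\leqslant2A\sI$. Both inequalities are again homogeneous.

Now let $f\in\mathcal A$. Apply the first inequality to $f^2+\varepsilon$ and the second to $1+\varepsilon f$, and let $\varepsilon\to0$. This proves \eqref{e.LSIA} and \eqref{e.L2} at $t=1$ and at $e$, which suffices.
\end{proof}

\section{The gradient bound on $\G$}\label{s.Li}

We now pass from \eqref{e.L2} to the $L^1$ bound \eqref{Li}. The first step is an inequality of Cheeger type. It relies on the estimate
\begin{equation}\label{e.duhamel}
|\nabla P_sf-P_s\nabla f|^2\leqslant\kappa s\,P_s\bigl(|Zf|^2\bigr),\qquad f\in\mathcal A .
\end{equation}
To prove \eqref{e.duhamel}, differentiate $P_r\nabla P_{s-r}f$ in $r$. By \eqref{e.comm},
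\[
P_s\nabla f-\nabla P_sf=\int_0^sP_r\Bigl(\sum_\ell J_\ell\nabla P_{s-r}Z_\ell f\Bigr)dr .
\]
Then use the Cauchy--Schwarz inequality, \eqref{e.CS}, and the identity $\int_0^sP_r(|\nabla P_{s-r}\phi|^2)\,dr=P_s(\phi^2)-(P_s\phi)^2$ with $\phi=Z_\ell f$.

\begin{proposition}\label{p.cheeger}
Let $A_1=c_1\Lambda^{7/2}A^{3/2}$, where $c_1\geqslant 1$ is a suitable universal constant. If $f\in\mathcal A$, $|f|\leqslant1$ and $0<r\leqslant1$, then
\[
v(r):=\int f^2d\mu_1-\int(P_rf)^2d\mu_{1-r}\leqslant4A_1\sqrt r\int|\nabla f|\,d\mu_1 .
\]
\end{proposition}

\begin{proof}
Write $V=\Var_{\mu_1}(f)$ and $S=\int|\nabla f|\,d\mu_1$. Let $\tau,s\in(0,1/4]$ and $F=\widehat P_\tau f$. Since $\widehat P_\tau$ commutes with $\nabla$ and with $P_{1-\tau}$,
\[
(P_\tau\nabla P_{1-\tau}f)(e)=(\widehat P_\tau\nabla P_{1-\tau}f)(e)=\nabla P_{1-\tau}F(e).
\]
Apply \eqref{e.duhamel} to $P_{1-\tau}f$, and then \eqref{e.revP}:
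\begin{equation}\label{e.c1}
|\nabla P_1f(e)-\nabla P_{1-\tau}F(e)|^2\leqslant\kappa\tau\int|ZP_{1-\tau}f|^2d\mu_\tau\leqslant4\kappa\tau LV .
\end{equation}
By \eqref{e.revP} we also have $|\nabla P_sF|\leqslant\sqrt{L/s}$. If nonnegative numbers satisfy $p\leqslant q+q'$, then $p^2\leqslant2pq+q'^2$. So \eqref{e.duhamel} yields
\[
|\nabla P_sF|^2\leqslant2\sqrt{L/s}\;P_s|\nabla F|+\kappa s\,P_s\bigl(|ZF|^2\bigr).
\]
Moreover $\int|\nabla F|\,d\mu_{1-\tau}\leqslant S$. Arguing as for \eqref{e.ZF}, with \eqref{e.revP} in place of \eqref{e.revLSI}, we get $\int|ZF|^2d\mu_{1-\tau}\leqslant L\tau^{-2}V$. Therefore, by \eqref{e.L2},
\begin{equation}\label{e.c2}
|\nabla P_{1-\tau}F(e)|^2\leqslant2A\int|\nabla P_sF|^2d\mu_{1-\tau-s}
\leqslant4A\sqrt{L/s}\;S+\frac{2A\kappa Ls}{\tau^2}\,V .
\end{equation}
Choose $\tau=1/(64\Lambda L)$ and $s=\tau^2/(32A\Lambda L)$, and put $A_1=8A\sqrt{L/s}$, which has the stated form. Then \eqref{e.c1} and \eqref{e.c2} give
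\[
|\nabla P_1f(e)|^2\leqslant A_1S+\tfrac14V .
\]
By Remark~\ref{r.reduce},
\[
|\nabla P_rf|^2\leqslant\frac{A_1}{\sqrt r}\,P_r|\nabla f|+\frac1{4r}\bigl(P_r(f^2)-(P_rf)^2\bigr).
\]
Integrate against $\mu_{1-r}$. As $v'(r)=\int|\nabla P_rf|^2d\mu_{1-r}$, we obtain $(r^{-1/4}v)'\leqslant A_1Sr^{-3/4}$. Since $v(r)=O(r)$ as $r\to0$, the claim follows.
\end{proof}

The next step adapts Ledoux's derivation of isoperimetry from hypercontractivity \cite{Ledoux}.

\begin{lemma}\label{l.sets}
Let $f\in\mathcal A$, $0\leqslant f\leqslant1$, and suppose that $p=\min\{\int f\,d\mu_1,\int(1-f)\,d\mu_1\}$ is positive. With $A_2=128AA_1\sqrt L$,
\[
|\nabla P_1f(e)|\leqslant A_2\Bigl(\int|\nabla f|\,d\mu_1+\sqrt{\log(1/p)}\int f(1-f)\,d\mu_1\Bigr).
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $1-f$ if necessary, assume that $p=\int f\,d\mu_1\leqslant1/2$. Put $\theta=\log(1/p)$ and $N(r)=\int(P_rf)^2d\mu_{1-r}$, so that $p^2\leqslant N(r)\leqslant p$. By \eqref{e.LSIA} and Jensen's inequality,
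\[
-N'(r)=\int|\nabla P_rf|^2d\mu_{1-r}\geqslant\frac1{4A}\Ent_{\mu_{1-r}}\bigl((P_rf)^2\bigr)\geqslant\frac{N(r)}{4A}\log\frac{N(r)}{p^2}.
\]
Hence $\log(N(r)/p^2)\leqslant\theta e^{-r/(4A)}$. Take $r=1/(2\theta)<1$. Using twice that $1-e^{-y}\geqslant y/2$ on $[0,1]$, we get
\[
N(r)\leqslant p\,e^{-1/(16A)}\leqslant p-\frac p{32A}.
\]
Since $N(0)=p-\int f(1-f)\,d\mu_1$, Proposition~\ref{p.cheeger} gives
\[
\frac p{32A}\leqslant\frac{4A_1}{\sqrt\theta}\int|\nabla f|\,d\mu_1+\int f(1-f)\,d\mu_1 .
\]
On the other hand $\Ent_{\mu_1}(f)\leqslant p\theta$. Applying \eqref{e.revLSI} to $f+\varepsilon$ and letting $\varepsilon\to0$, we find $|\nabla P_1f(e)|\leqslant p\sqrt{L\theta}$. The last two inequalities prove the lemma.
\end{proof}

\begin{theorem}\label{t.Li}
There is a universal constant $c$ such that, on every step-two Carnot group,
\[
|\nabla P_tf|\leqslant(2+\kappa)^{c(1+\kappa)}\,P_t|\nabla f|,\qquad f\in\mathcal A,\ t>0 .
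\]
\end{theorem}

\begin{proof}
By \eqref{e.revP} there is $\xi\in L^2(\mu_1;\R^n)$, of mean zero, such that $\nabla P_1\phi(e)=\int\phi\,\xi\,d\mu_1$ for all $\phi\in\mathcal A$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $f\in\mathcal A$, $y\in\R$ and $j\in\mathbb N$, put $f_{y,j}=\chi(j(f-y))$. As $j\to\infty$ these functions converge boundedly to $\mathbf 1_{\{f>y\}}$. If $0<\mu_1(f>y)<1$, Lemma~\ref{l.sets} gives
\[
\Bigl|\int_{\{f>y\}}\xi\,d\mu_1\Bigr|\leqslant A_2\liminf_{j\to\infty}\int|\nabla f_{y,j}|\,d\mu_1 .
\]
For all other $y$ the left-hand side vanishes. Now $\int_{\R}|\nabla f_{y,j}|\,dy=|\nabla f|$, so Fatou's lemma yields
\[
|\nabla P_1f(e)|=\Bigl|\int_{\R}\int_{\{f>y\}}\xi\,d\mu_1\,dy\Bigr|\leqslant A_2\int|\nabla f|\,d\mu_1 .
\]
Finally, $A_2$ is a universal multiple of $\Lambda^4A^{5/2}$, and so it is at most $(2+\kappa)^{c(1+\kappa)}$ for a universal $c$.
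\end{proof}

From now on we write $C(\kappa)=(2+\kappa)^{c(1+\kappa)}$, with $c$ so large that also $4A\leqslant C(\kappa)$.

\section{Lower bounds for the constants}\label{s.lower}

Let $C_{\mathrm P}$ be the best constant in the Poincar\'e inequality
\begin{equation}\label{P}
\Var_{\mu_t}(f)\leqslant C\,t\int|\nabla f|^2d\mu_t .
\end{equation}
Linearizing \eqref{LSI} gives $C_{\mathrm{LS}}\geqslant2C_{\mathrm P}$. The test functions below generalize those used for the gradient bound in \cite{DM,Eldredge}.

\begin{theorem}\label{t.lower}
On every step-two Carnot group,
\[
C_{\mathrm P}\geqslant\tfrac25\kappa,\qquad C_{\mathrm{LS}}\geqslant\tfrac45\kappa,\qquad C_{\mathrm{Li}}^2\geqslant\tfrac85\kappa .
\]
\end{theorem}

\begin{proof}
For $v_0,v_1,\dots,v_m\in\R^n$ consider
\[
f(x,z)=\sum_{\ell=1}^mz_\ell\langle x,v_\ell\rangle-\langle x,v_0\rangle,\qquad
Q(x)=\sum_{\ell=1}^m\langle x,v_\ell\rangle J_\ell x .
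\]
Then $\nabla f=\sum_\ell z_\ell v_\ell+\frac12Q(x)-v_0$. Under $\mu_1$ the variable $x$ is standard Gaussian, the law is invariant under $z\mapsto-z$, and $\int z_\ell z_{\ell'}\,d\mu_1=\frac18\delta_{\ell\ell'}$ by It\^o's isometry. The mean of $Q$ is $\bar Q=\sum_\ell J_\ell v_\ell$. The $j$th component of $Q$ is the quadratic form with matrix $Q_j=\sum_\ell v_\ell\otimes J_\ell^Te_j$, so its variance is at most $2\|Q_j\|^2$. The $J_\ell$ are orthonormal, so $\sum_j\|Q_j\|^2=\sum_{\ell\geqslant1}|v_\ell|^2$. It follows that
\[
\int|\nabla f|^2d\mu_1\leqslant\Theta:=\frac58\sum_{\ell\geqslant1}|v_\ell|^2+\Bigl|\frac12\bar Q-v_0\Bigr|^2 .
\]
The two terms of $f$ are centered and orthogonal, so $\Var_{\mu_1}(f)\geqslant|v_0|^2$. By \eqref{e.right}, $\nabla P_1f(e)=-\frac12\bar Q-v_0$. Consequently
\begin{equation}\label{e.test}
|v_0|^2\leqslant C_{\mathrm P}\,\Theta,\qquad\Bigl|\frac12\bar Q+v_0\Bigr|^2\leqslant C_{\mathrm{Li}}^2\,\Theta .
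\end{equation}
For a unit vector $h$ take $v_\ell=J_\ell^Th$ and $v_0=\frac12\mathcal Kh$. Then $\bar Q=\mathcal Kh$ and $\Theta=\frac58\langle\mathcal Kh,h\rangle$. Since $|\mathcal Kh|\geqslant\langle\mathcal Kh,h\rangle$, we get $C_{\mathrm P}\geqslant\frac25\langle\mathcal Kh,h\rangle$ and $C_{\mathrm{Li}}^2\geqslant\frac85\langle\mathcal Kh,h\rangle$. Take the supremum over $h$.
\end{proof}

\begin{corollary}\label{c.family}
Let $\mathcal F$ be a family of step-two Carnot groups. Each of \eqref{LSI}, \eqref{Li} and \eqref{P} holds on $\mathcal F$ with a common constant if and only if $\kappa$ is bounded on $\mathcal F$.
\end{corollary}

For example, a single constant serves for all H-type groups, while no single constant serves for all free step-two groups.

\section{Logarithmic Sobolev inequalities on infinite-dimensional Heisenberg-like groups}\label{s.infinite}

\subsection{The groups and their heat kernel measures}

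We follow \cite{DG,BGM}, except that the center need not be finite-dimensional. Let $(W,H,\gamma)$ be an abstract Wiener space. Let $H_*$ be the dense subspace of those $h\in H$ for which $\langle\cdot,h\rangle_H$ extends continuously to $W$. Let $\mathbf C$ be a separable real Hilbert space, and let $\omega:W\times W\to\mathbf C$ be continuous, bilinear and skew-symmetric. We assume H\"ormander's condition in the form that $\omega(H,H)$ spans a dense subspace of $\mathbf C$.

\begin{definition}
The \emph{Heisenberg-like group} $G$ is $W\times\mathbf C$ with the product \eqref{e.law}.
\end{definition}

For an orthonormal basis $\{e_i\}$ of $H$,
\[
\sum_{i,j}|\omega(e_i,e_j)|^2=\iint|\omega(x,y)|^2\,d\gamma(x)\,d\gamma(y)<\infty .
\]
Hence, for a Brownian motion $B$ on $W$, the process $g_t=(B_t,\frac12\int_0^t\omega(B_s,dB_s))$ is well defined. Let $\nu_t$ be its law, and let $P_tf(g)=\E f(gg_t)$.

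For $\lambda\in\mathbf C$ define a bounded operator $J_\lambda:W\to H$ by $\langle J_\lambda x,h\rangle_H=\langle\lambda,\omega(x,h)\rangle$. Its restriction to $H$ is skew-symmetric and Hilbert--Schmidt, and it is nonzero if $\lambda\neq0$. Set
\[
\kappa(\omega)=\sup\sum_{\ell=1}^m|J_{\lambda_\ell}h|_H^2\in(0,\infty] .
\]
The supremum is over unit vectors $h\in H$ and finite families $J_{\lambda_1},\dots,J_{\lambda_m}$ that are orthonormal for the Hilbert--Schmidt product on $H$.

A \emph{cylinder function} is a function of the form
\begin{equation}\label{e.cyl}
f(x,z)=F\bigl(\langle x,e_1\rangle_H,\dots,\langle x,e_n\rangle_H,\langle z,\lambda_1\rangle,\dots,\langle z,\lambda_m\rangle\bigr).
\end{equation}
Here $e_i\in H_*$, $\lambda_\ell\in\mathbf C$, and $F$ is smooth and grows at most polynomially together with its first derivatives. This class is stable under left translations. After a linear change of variables we may assume that the $e_i$ are orthonormal, and that so are the operators $J_\ell=J_{\lambda_\ell}$. The \emph{horizontal gradient} is defined by $\langle\grad_Hf(g),h\rangle_H=\frac d{ds}\big|_{s=0}f(g\cdot(sh,0))$. As in finite dimensions,
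\begin{equation}\label{e.gradinf}
\begin{aligned}
\grad_Hf&=\partial_xF+\frac12\sum_\ell(Z_\ell F)J_\ell x,\\
\grad_HP_tf(e)&=\int\Bigl(\partial_xF-\frac12\sum_\ell(Z_\ell F)J_\ell x\Bigr)d\nu_t .
\end{aligned}
\end{equation}

\subsection{Characterization and closability of the Dirichlet form}

\begin{theorem}\label{t.infinite}
The following are equivalent. In \textup{(2)--(4)}, the inequality is required for some finite $C$, all $t>0$ and all cylinder functions $f$.
\begin{enumerate}
\item $\kappa(\omega)<\infty$.
\item $|\grad_HP_tf|_H\leqslant C\,P_t|\grad_Hf|_H$.
\item $\Ent_{\nu_t}(f^2)\leqslant Ct\int|\grad_Hf|_H^2\,d\nu_t$.
\item $\Var_{\nu_t}(f)\leqslant Ct\int|\grad_Hf|_H^2\,d\nu_t$.
\end{enumerate}
If they hold, one can take $C=C(\kappa(\omega))$. In that case the form $\int|\grad_Hf|_H^2\,d\nu_t$ is closable in $L^2(\nu_t)$, and \textup{(3)} holds on the domain of its closure.
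\end{theorem}

\begin{proof}
Assume (1), and let $f$ be as in \eqref{e.cyl}. Extend $e_1,\dots,e_n$ to an orthonormal basis of $H$ contained in $H_*$. Let $\Pi_j$ be the projection onto the span of the first $j\geqslant n$ vectors. The operators $J_\ell^{(j)}=\Pi_jJ_\ell\Pi_j$ converge to $J_\ell$ in Hilbert--Schmidt norm. For large $j$ they are linearly independent, and they define a step-two Carnot group $G_j=\Pi_jH\times\R^m$. Their Gram matrix tends to the identity, so
\[
\lim_{j\to\infty}\kappa(G_j)=\sup_{|h|_H=1}\sum_{\ell=1}^m|J_\ell h|_H^2\leqslant\kappa(\omega).
\]
The Brownian motion on $G_j$ has horizontal part $\Pi_jB_t$ and central coordinates $\frac12\int_0^t\langle J_\ell^{(j)}B_s,dB_s\rangle$. These coordinates converge to those of $g_t$ along $\lambda_1,\dots,\lambda_m$, and $J_\ell^{(j)}B_t\to J_\ell B_t$ in $H$. The convergence holds in $L^2$ by It\^o's isometry, and then in every $L^p$, $p<\infty$, because the variables lie in a fixed Wiener chaos. Apply Theorems~\ref{t.LSI} and \ref{t.Li} to $F$ on $G_j$ and let $j\to\infty$. By \eqref{e.right} and \eqref{e.gradinf} we obtain (3), and (2) at the identity, with $C=C(\kappa(\omega))$. Left translation gives (2) at every point.

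Statement (3) implies (4) by linearization for bounded $f$, and then by a cutoff for all $f$. Suppose that (2) or (4) holds. Take any orthonormal family $J_1,\dots,J_m$ as above and $v_0,\dots,v_m\in H_*$. The test function in the proof of Theorem~\ref{t.lower} is then a cylinder function, and the same computation gives the corresponding inequality in \eqref{e.test}. By continuity it holds for all $v_0,\dots,v_m\in H$. As before, $\sum_\ell|J_\ell h|_H^2$ is bounded in terms of $C$ for every unit vector $h$. This is (1).

It remains to prove closability under (1). The approximation above, applied to \eqref{e.revP} and its rescalings, gives $|\grad_HP_tf(e)|_H^2\leqslant Lt^{-1}\int f^2d\nu_t$. The inversion $g\mapsto-g$ preserves $\nu_t$, and up to sign it exchanges the two expressions in \eqref{e.gradinf} with opposite signs of $\frac12$. So for each $h\in H$ there is $\xi_h\in L^2(\nu_t)$ with
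\[
\int\langle\grad_Hf,h\rangle_H\,d\nu_t=\int f\,\xi_h\,d\nu_t
\]
for all cylinder functions $f$. Apply this to $f\psi$, where $\psi$ is a bounded cylinder function. It shows that $\psi h$ lies in the domain of the adjoint of $\grad_H$. Such elements are total in $L^2(\nu_t;H)$, so $\grad_H$ is closable. Inequality (3) passes to the closure by Fatou's lemma.
\end{proof}

\begin{remark}
If $\dim\mathbf C=m<\infty$, then $\kappa(\omega)\leqslant m/2$ by \eqref{e.bounds}. So all the conclusions hold on every group considered in \cite{BGM}. The case $m=1$ of (3) is the theorem of Gordina and Luo \cite{GL}.
\end{remark}

\begin{example}
Let $(V,E)$ be a countable graph with at least one edge, and orient its edges. Choose $\theta_i>0$ with $\sum_{i\in V}\theta_i<\infty$. Take $H=\ell^2(V)$, $W=\ell^2(V,\theta)$, $\mathbf C=\ell^2(E)$ and
\[
\omega(x,y)_{ij}=\sqrt{\theta_i\theta_j}\,(x_iy_j-x_jy_i),\qquad ij\in E .
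\]
Then $g_t$ consists of independent Brownian motions at the vertices, together with their rescaled L\'evy areas along the edges. By Example~\ref{ex.graph}, the inequalities of Theorem~\ref{t.infinite} hold if and only if the graph has bounded degree. They hold for $\mathbb Z^d$, and they all fail for the infinite complete graph.
\end{example}

\appendix

\section{The invariant $\kappa(\omega)$}\label{s.app}

Let $\Pi$ be the orthogonal projection of the space of matrices onto $\mathfrak J$. Then
\[
\sum_\ell|J_\ell h|^2=\sum_j\|\Pi(e_jh^T)\|^2 .
\]
So $\kappa$ does not depend on the basis of $\mathfrak J$, and it increases with $\mathfrak J$. We have $\tr\mathcal K=m$, and a skew-symmetric $J$ satisfies $|Jh|^2\leqslant\frac12\|J\|^2|h|^2$. Together with Example~\ref{ex.graph} for the complete graph, this gives
\begin{equation}\label{e.bounds}
\frac mn\leqslant\kappa\leqslant\frac12\min\{m,\,n-1\}.
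\end{equation}
For a direct product $\mathcal K$ is block diagonal, so $\kappa$ is the maximum over the factors.

\begin{example}
The non-isotropic Heisenberg group with parameters $\alpha_1,\dots,\alpha_k$ has $\kappa=\max_i\alpha_i^2/(2\sum_i\alpha_i^2)\leqslant1/2$.
\end{example}

\begin{example}
On an H-type group each $\sqrt n\,J_\ell$ is an orthogonal matrix, and $J_1h,\dots,J_mh$ are nonzero, mutually orthogonal and orthogonal to $h$ for $h\neq0$. Hence $\kappa=m/n<1$.
\end{example}

\begin{example}
Let $\omega$ be the bracket of a compact simple Lie algebra with an invariant inner product, so that $m=n$. The operator $\mathcal K$ commutes with the adjoint representation and is therefore scalar. Hence $\kappa=1$ in every rank.
\end{example}

\begin{example}\label{ex.graph}
Let $\mathfrak J$ be spanned by the matrices $(e_ie_j^T-e_je_i^T)/\sqrt2$, where $ij$ runs over the edges of a graph. Then $\mathcal K$ is diagonal with entries $\frac12\deg(i)$, and $\kappa$ is half the supremum of the degrees. The complete graph on $n$ vertices gives the free step-two group, with $\kappa=(n-1)/2$.
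\end{example}

\begin{thebibliography}{99}

\bibitem{BBBC} D.~Bakry, F.~Baudoin, M.~Bonnefont, and D.~Chafa\"i, \emph{On gradient bounds for the heat kernel on the Heisenberg group}, J. Funct. Anal. \textbf{255} (2008), 1905--1938.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BB} F.~Baudoin and M.~Bonnefont, \emph{Log-Sobolev inequalities for subelliptic operators satisfying a generalized curvature dimension inequality}, J. Funct. Anal. \textbf{262} (2012), 2646--2676.

\bibitem{BG} F.~Baudoin and N.~Garofalo, \emph{Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries}, J. Eur. Math. Soc. \textbf{19} (2017), 151--219.

\bibitem{BGM} F.~Baudoin, M.~Gordina, and T.~Melcher, \emph{Quasi-invariance for heat kernel measures on sub-Riemannian infinite-dimensional Heisenberg groups}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4313--4350.

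\bibitem{BGS} F.~Baudoin, M.~Gordina, and R.~Sarkar, \emph{Dimension-independent functional inequalities by tensorization and projection arguments}, preprint, 2024.

\bibitem{BY} F.~Baudoin and G.~Yang, \emph{Li--Yau inequalities on Dirichlet spaces}, arXiv:2612.09973.

\bibitem{BCH} M.~Bonnefont, D.~Chafa\"i, and R.~Herry, \emph{On logarithmic Sobolev inequalities for the heat kernel on the Heisenberg group}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{29} (2020), 335--355.

\bibitem{Catoni} O.~Catoni, \emph{PAC-Bayesian supervised classification: the thermodynamics of statistical learning}, IMS Lecture Notes Monogr. Ser., vol.~56, 2007.

\bibitem{DG} B.~K. Driver and M.~Gordina, \emph{Heat kernel analysis on infinite-dimensional Heisenberg groups}, J. Funct. Anal. \textbf{255} (2008), 2395--2461.

\bibitem{DM} B.~K. Driver and T.~Melcher, \emph{Hypoelliptic heat kernel inequalities on the Heisenberg group}, J. Funct. Anal. \textbf{221} (2005), 340--365.

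\bibitem{Eldan} R.~Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, Probab. Theory Related Fields \textbf{176} (2020), 737--755.

\bibitem{Eldredge} N.~Eldredge, \emph{Gradient estimates for the subelliptic heat kernel on H-type groups}, J. Funct. Anal. \textbf{258} (2010), 504--533.

\bibitem{Follmer} H.~F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, Lect. Notes Control Inf. Sci., vol.~69, Springer, 1985, pp.~156--163.

\bibitem{GL} M.~Gordina and L.~Luo, \emph{Logarithmic Sobolev inequalities on non-isotropic Heisenberg groups}, arXiv:2105.03163.

\bibitem{GL23} M.~Gordina and L.~Luo, \emph{Logarithmic Sobolev inequalities on homogeneous spaces}, arXiv:2310.13470.

\bibitem{GL25} M.~Gordina and L.~Luo, \emph{Logarithmic Sobolev inequalities on infinite-dimensional reduced Heisenberg groups}, arXiv:2512.03349.

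\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{HZ} W.~Hebisch and B.~Zegarli\'nski, \emph{Coercive inequalities on metric measure spaces}, J. Funct. Anal. \textbf{258} (2010), 814--851.

\bibitem{HuLi} J.-Q. Hu and H.-Q. Li, \emph{Gradient estimates for the heat semigroup on H-type groups}, Potential Anal. \textbf{33} (2010), 355--386.

\bibitem{Ledoux} M.~Ledoux, \emph{A simple analytic proof of an inequality by P.~Buser}, Proc. Amer. Math. Soc. \textbf{121} (1994), 951--959.

\bibitem{Lehec} J.~Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 885--899.

\bibitem{Li} H.-Q. Li, \emph{Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe de Heisenberg}, J. Funct. Anal. \textbf{236} (2006), 369--394.

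\bibitem{MaoZhang} S.-C. Mao and Y.~Zhang, \emph{On gradient estimates of the heat semigroups on step-two Carnot groups}, arXiv:2405.08605.

\bibitem{Zhang21} Y.~Zhang, \emph{A note on gradient estimates for the heat semigroup on nonisotropic Heisenberg groups}, arXiv:2109.12590.

\bibitem{Zhang23} Y.~Zhang, \emph{On the H.-Q.~Li inequality on step-two Carnot groups}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023).

\end{thebibliography}

\end{document}
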